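\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\1}{{\bf 1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Lipschitz functions on weak Asplund spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every real-valued locally Lipschitz function on a weak Asplund space is G\^ateaux differentiable on a dense set, and that its derivatives satisfy the mean value estimate. This removes the smooth renorming hypothesis from the G\^ateaux case of Preiss's theorem. On the way, we show that the dual ball of every weak Asplund space is weakly Stegall.
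\end{abstract}

\maketitle

\section{Introduction and motivation}

Throughout, $X$ is a real Banach space, $B_X$ is its closed unit ball and $X^*$ is its dual. The space $X$ is called \emph{weak Asplund} if every continuous convex function on an open convex subset of $X$ is G\^ateaux differentiable on a residual subset of its domain. If the same holds with Fr\'echet differentiability, $X$ is called an \emph{Asplund space}. Separable spaces are weak Asplund by Mazur's theorem, and so are all spaces with a G\^ateaux smooth norm \cite{PPN}. The books \cite{Fabian, Phelps} contain the general theory.

Lipschitz functions are harder to differentiate than convex ones. Their points of differentiability may form a meagre set even on the real line. In separable spaces such points are found with the help of measures \cite[Chapter 6]{BL}. Beyond that setting the fundamental result is the following.

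\begin{theorem}[Preiss \cite{Preiss}]\label{th:Preiss}
Let $f$ be a real-valued locally Lipschitz function on an open subset of $X$.
\begin{enumerate}
\item[(a)] If $X$ is an Asplund space, then $f$ is Fr\'echet differentiable on a dense set.
\item[(b)] If $X$ has an equivalent G\^ateaux smooth norm, then $f$ is G\^ateaux differentiable on a dense set.
\end{enumerate}
\end{theorem}

Other proofs of (a) were given in \cite{LP, LPT}. The two parts of the theorem are not parallel. In (a) the hypothesis concerns only the generic differentiability of convex functions, whereas (b) asks for a smooth norm. The exact counterpart of (a) would be that (b) holds in every weak Asplund space. As far as we know, this has remained open.

The gap between the two hypotheses is real. Haydon \cite{Haydon} constructed an Asplund space $C(K)$ without an equivalent G\^ateaux smooth norm. The space $C(K)\oplus\ell_1$ belongs to Stegall's class, and so is weak Asplund \cite[Chapter 3]{Fabian}, but neither part of Theorem~\ref{th:Preiss} applies to it. Under additional set-theoretic assumptions there are weak Asplund spaces whose duals are not weak$^*$ fragmentable \cite{KMS}, and even weak Asplund spaces outside Stegall's class \cite{Kalenda}. By \cite{Fosgerau}, such spaces do not even carry a Lipschitz G\^ateaux smooth bump function.

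Our main result, Theorem~\ref{th:main}, closes this gap: \emph{every real-valued locally Lipschitz function on an open subset of a weak Asplund space is G\^ateaux differentiable on a dense set.} The proof is in ZFC.

We follow Preiss in maximizing directional derivatives over shrinking sets of points. The maxima define convex functions, and we need their limit to be differentiable at the limit direction. The difficulty is that this limit function depends on all the choices made, while the weak Asplund property speaks about one function fixed in advance. We therefore consider all possible choices at once, as a set-valued mapping of the following kind, familiar from the theory of minimal usco mappings.

\begin{definition}\label{def:minimal}
Let $\Psi$ assign a non-empty subset of $B_{X^*}$ to each point of a metric space $M$. We call $\Psi$ \emph{hyperplane minimal} if the following holds for all open $U\subset M$, $y\in X$ and $\theta\in\R$: if $b(y)>\theta$ for some $b\in\Psi(U)$, then there is a non-empty open $U'\subset U$ such that $b(y)>\theta$ for all $b\in\Psi(U')$.
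\end{definition}

In section~\ref{sec:minimal} we show that, when $X$ is weak Asplund and $M$ is complete, such a mapping is single-valued on a dense set (Theorem~\ref{th:minimal}). In particular, $B_{X^*}$ is weakly Stegall in the sense of \cite{MS02, MS06}. In those papers the weakly Stegall property serves as a sufficient condition for differentiability of convex functions; here it is deduced from differentiability. The deduction has two ingredients. In section~\ref{sec:slices} we arrange thin slices of a weak$^*$ compact set into countably many uniformly separated families (Proposition~\ref{prop:slices}). In section~\ref{sec:parameter} we show that a convex function may be allowed to depend on a generic parameter from a separable space (Proposition~\ref{prop:parameter}). Section~\ref{sec:prelim} contains two estimates of real analysis, and the main theorem is proved in section~\ref{sec:main}.

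Our method treats one real-valued function at a time. We do not know whether two Lipschitz functions on a weak Asplund space must have a common point of G\^ateaux differentiability.

Let us fix some notation and recall the standard tools. By $\W$ we denote the set of \emph{words}, that is, finite (possibly empty) sequences of positive integers. We write $|w|$ for the length of $w$, $wm$ for the word $w$ followed by $m\in\N$, and $v\sqsupseteq w$ if $v$ begins with $w$. The supremum of the empty set is $-\infty$. For $A\subset X^*$ put $h(A,y)=\sup_{b\in A}b(y)$. The \emph{slices} of a non-empty weak$^*$ compact set $K$ are the sets
$$
S(K,u,\alpha)=\{b\in K\,:\, b(u)>h(K,u)-\alpha\}\qquad(u\in X,\ \alpha>0).
$$
\v{S}mulyan's lemma says that if $h(K,\cdot)$ has G\^ateaux derivative $a$ at $u$, then $a\in K$, $a(u)=h(K,u)$, and
\begin{equation}\label{eq:smulyan}
\lim_{\alpha\to0}\ \sup\{|b(y)-a(y)|\,:\,b\in S(K,u,\alpha)\}=0\qquad(y\in X).
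\end{equation}
The space $X$ is Asplund if and only if all its separable subspaces have separable duals, and also if and only if every non-empty weak$^*$ compact subset of $X^*$ has slices of arbitrarily small diameter \cite[Chapter 2]{Phelps}. Finally, real-valued Lipschitz functions extend from subsets to $X$ with the same constant \cite[Chapter 1]{BL}.

\section{Separated families of slices}\label{sec:slices}

\begin{definition}
A non-empty family $\{B_i\}$ of non-empty subsets of $B_{X^*}$ is \emph{separated} if there is $\gamma>0$ with the following property: for each $i$ and each $b\in B_i$ there is $u\in B_X$ such that $b(u)\ge b'(u)+\gamma$ for all $b'\in\bigcup_{j\ne i}B_j$. The set $B_i$ \emph{wins} at $y\in X$ if $h(B_i,y)>\sup_{j\ne i}h(B_j,y)$.
\end{definition}

A separated family stays separated when its members are replaced by non-empty subsets. The goal of this section is the following result.

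\begin{prop}\label{prop:slices}
Let $X$ be weak Asplund and let $K\subset B_{X^*}$ be non-empty and weak$^*$ compact. There are separated families $\C_1,\C_2,\dots$ of slices of $K$ and a residual set $T\subset X$ with the following property. For all $y\in T$ and $\eta>0$ there are $m\in\N$ and $V\in\C_m$ such that every $V'\in\C_m$ with $h(V',y)\ge\inf_{b\in V}b(y)$ is contained in $S(K,y,\eta)$.
\end{prop}

The proof needs two lemmas.

\begin{lemma}\label{lem:winner}
For any family, the set of points at which a given member wins is open. For a separated family, the union of these sets is dense in $X$.
\end{lemma}

\begin{proof}
The first assertion holds because both sides of the defining inequality are $1$-Lipschitz in $y$ (or the right-hand side is $-\infty$). For the second, fix $y\in X$ and $\tau>0$. Choose $i$ and $b\in B_i$ with $b(y)>\sup_jh(B_j,y)-\tau\gamma/2$, and take the corresponding $u$. For every $b'$ in another member of the family,
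$$
b'(y+\tau u)\le b(y)+\tau\gamma/2+\tau(b(u)-\gamma)=b(y+\tau u)-\tau\gamma/2 .
$$
So $B_i$ wins at $y+\tau u$.
\end{proof}

Fix $K$ for the rest of the section. For $b\in K$ and $u,u'\in X$ put
$$
\delta_u(b)=h(K,u)-b(u),\qquad J(u,u')=\min_{b\in K}\bigl(\delta_u(b)+\delta_{u'}(b)\bigr).
$$
Both quantities are non-negative and $2$-Lipschitz in $u$. Moreover, $J$ is symmetric and $J(u,u)=0$. For an open set $U\subset X$ put
$$
F(U)=\{b\in K\,:\,\delta_u(b)=0\text{ for some }u\in U\},\qquad p_U(y)=h(F(U),y).
$$
We will often compare two directions by maximizing in a combination of them in which one has a small weight. This is a standard device; for Lipschitz norms see \cite[proof of Lemma 4.1]{KMSol}. If $\tau>0$ and $b'\in K$ is maximal at $u+\tau y$, then $\tau(b'(y)-b(y))\ge b(u)-b'(u)\ge-\delta_u(b)$ for all $b\in K$. Hence
\begin{equation}\label{eq:tilt}
b(y)\le p_U(y)+\delta_u(b)/\tau\qquad\text{whenever } b\in K,\ u+\tau y\in U.
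\end{equation}

The next lemma adapts the well-ordering argument of Stone \cite{Stone} to the function $J$, which need not satisfy the triangle inequality.

\begin{lemma}\label{lem:split}
Let $U\subset X$ be open and let $\{B_j\}$ be a family of open subsets of $U$ whose union is dense in $U$. Then there are open sets $U_{j,k}\subset B_j$ $(k\in\N)$ such that
\begin{enumerate}
\item[(a)] $J(u,u')>k^{-2}$ whenever $u\in U_{j,k}$, $u'\in U_{i,k}$ and $i\ne j$;
\item[(b)] $\sup_{j,k}p_{U_{j,k}}(y)=p_U(y)$ for every $y\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Well-order the indices. Put $B_j^k=\{u\,:\,\dist(u,X\setminus B_j)>1/k\}$ and
$$
U_{j,k}=\bigl\{u\in B_j^k\,:\,\inf\{J(u,u')\,:\,u'\in B_i^k,\ i<j\}>k^{-2}\bigr\}.
$$
These sets are open and satisfy (a). In (b) we may assume that $\|y\|\le1$.

We first note that if $B$ is open and $\theta<p_B(y)$, then the open set
\begin{equation}\label{eq:good}
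\{u\in B\,:\,\text{for some }\alpha>0,\ b(y)>\theta\text{ for all }b\in S(K,u,\alpha)\}
\end{equation}
is non-empty. Indeed, take $u_0\in B$ and $b_0\in K$ with $\delta_{u_0}(b_0)=0$ and $b_0(y)>\theta$, and take $\tau>0$ with $u=u_0+\tau y\in B$. Then $\delta_u(b)\ge b_0(u)-b(u)\ge\tau(b_0(y)-b(y))$ for all $b\in K$, so $\alpha=\tau(b_0(y)-\theta)$ works.

Now let $\theta<p_U(y)$. The set \eqref{eq:good} for $B=U$ meets some $B_j$, and then $p_{B_j}(y)>\theta$. Let $j$ be the least index with $p_{B_j}(y)>\theta$, and fix $\theta'\in(\theta,p_{B_j}(y))$. Choose $u\in B_j$ and $\alpha>0$ such that $b(y)>\theta'$ for all $b\in S(K,u,\alpha)$. If $i<j$ and $u'\in B_i^k$, then $u'+y/k\in B_i$, so \eqref{eq:tilt} gives $b(y)\le\theta+k\delta_{u'}(b)$ for all $b\in K$. Therefore
$$
J(u,u')\ge\min\{\alpha,(\theta'-\theta)/k\}.
$$
It follows that $u\in U_{j,k}$ for large $k$, and then $p_{U_{j,k}}(y)>\theta$.
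\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slices}]
Choose dense open sets $G_1,G_2,\dots$ such that $h(K,\cdot)$ is G\^ateaux differentiable on $\bigcap_nG_n$. We define families $\OO_w$ $(w\in\W)$ of non-empty open sets, which we call cells. The only cell in $\OO_\emptyset$ is the open unit ball $U_0$. If $|w|=n$ and $U\in\OO_w$, apply Lemma~\ref{lem:split} to the family of all open balls of diameter at most $2^{-n-1}$ whose closures lie in $U\cap G_{n+1}$. The non-empty sets $U_{j,k}$ are the \emph{children} of $U$, and we put them in $\OO_{wk}$.

For $w=(k_1,\dots,k_n)$ with $n\ge1$, let $\gamma_w=(\max_ik_i)^{-2}$. By induction and (a), $J(u,u')>\gamma_w$ whenever $u$ and $u'$ lie in different cells of $\OO_w$. So, if $\OO_w\neq\emptyset$, the family $\{F(U)\,:\,U\in\OO_w\}$ is separated. For each $U\in\OO_w$ choose $u_U\in U$ and $r_U\in(0,1]$ with $u_U+r_UB_X\subset U$, and put
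$$
V_U=S\bigl(K,u_U,\min\{\gamma_w/3,\,2^{-n}r_U\}\bigr).
$$
If $U'\in\OO_w$ is another cell, $b\in V_U$ and $b'\in V_{U'}$, then $\delta_{u_U}(b')>2\gamma_w/3$, and so $b(u_U)>b'(u_U)+\gamma_w/3$. Thus $\{V_U\,:\,U\in\OO_w\}$ is separated as well. Let $\C_1,\C_2,\dots$ list these families, over all $w\ne\emptyset$ with $\OO_w\ne\emptyset$. By \eqref{eq:tilt},
\begin{equation}\label{eq:over}
h(V_U,y)\le p_U(y)+2^{-n}\|y\|\qquad(U\in\OO_w,\ |w|=n,\ y\in X).
\end{equation}

Let $T$ be the set of points at which every non-empty family $\{F(U)\,:\,U\in\OO_w\}$ has a winner. It is residual by Lemma~\ref{lem:winner}. Fix $y\in T$ and $\eta>0$. We construct words $w_n$ of length $n$, cells $U_n\in\OO_{w_n}$ and numbers $\theta_0\le\theta_1\le\dots$ such that $U_{n+1}$ is a child of $U_n$ and
$$
q_n:=\sup\{p_U(y)\,:\,U\in\OO_{w_n},\ U\ne U_n\}<\theta_n<p_{U_n}(y).
$$
As $p_{U_0}(y)=h(K,y)$, we may start with $\theta_0=h(K,y)-\eta/2$. Suppose that stage $n$ is complete. By (b), there is $k$ such that some child $U\in\OO_{w_nk}$ of $U_n$ satisfies $p_U(y)>\theta_n$. Put $w_{n+1}=w_nk$, and let $U_{n+1}\in\OO_{w_{n+1}}$ be the cell for which $F(U_{n+1})$ wins at $y$. Then $p_{U_{n+1}}(y)>\theta_n>q_n$, so $U_{n+1}$ is a child of $U_n$. A suitable $\theta_{n+1}$ now exists.

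The cells $U_n$ shrink to a point $u\in\bigcap_nG_n$. Let $a$ be the derivative of $h(K,\cdot)$ at $u$. For $n\ge1$, the slice $S_n=S(K,u,3\cdot2^{-n})$ contains $F(U_n)$, and it contains $V_U$ whenever $U$ is $U_n$ or one of its descendants. By \eqref{eq:smulyan}, both $p_{U_n}(y)$ and $\inf_{b\in V_{U_n}}b(y)$ tend to $a(y)$. In particular, $a(y)\ge\theta_n>q_n$ for all $n$. So we may choose $l\ge1$ with $S_l\subset S(K,y,\eta)$, and then $n>l$ with
$$
\inf_{b\in V_{U_n}}b(y)>q_l+2^{-n}\|y\|.
$$
Take $\C_m=\{V_U\,:\,U\in\OO_{w_n}\}$ and $V=V_{U_n}$. If $U\in\OO_{w_n}$ is not a descendant of $U_l$, then $h(V_U,y)\le q_l+2^{-n}\|y\|<\inf_{b\in V}b(y)$ by \eqref{eq:over}. If it is a descendant of $U_l$, then $V_U\subset S_l\subset S(K,y,\eta)$.
\end{proof}

\section{Convex functions with a separable parameter}\label{sec:parameter}

Cheng and Fabian \cite{CF} proved that dense G\^ateaux differentiability of convex functions passes from $X$ to $X\times Y$ when $Y$ is separable. For generic differentiability, the case $Y=\R$ is announced in the preprint \cite{Shang1}. We use neither result. What we need is a point of partial differentiability inside a prescribed residual set.

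\begin{prop}\label{prop:parameter}
Let $X$ be weak Asplund but not Asplund, and let $Y$ be a separable Banach space. Let $g:X\times Y\longrightarrow\R$ be convex and Lipschitz, and let $R\subset X\times Y$ be residual. Then there is $(x,\varphi)\in R$ such that $g(\cdot,\varphi)$ is G\^ateaux differentiable at $x$.
\end{prop}

The failure of the Asplund property provides room to encode the parameter. It enters through the following lemma.

\begin{lemma}\label{lem:tree}
Let $X$ be weak Asplund but not Asplund. There are $\sigma_w\in B_{X^*}$ $(w\in\W)$ and $d_w\in2B_X$ $(w\ne\emptyset)$ such that, for every $w\in\W$,
\begin{enumerate}
\item[(a)] $|\sigma_v(d_{wm})-1|\le\frac1{10m}$ if $v\sqsupseteq wm$, and $|\sigma_v(d_{wm})|\le\frac1{10m}$ otherwise;
\item[(b)] $\lim_{m\to\infty}\sup_{v\sqsupseteq wm}|\sigma_v(x)-\sigma_w(x)|=0$ for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
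There is a separable subspace $Z\subset X$ with non-separable dual. Stegall's theorem \cite[Theorem 1]{Stegall} provides a set $\Delta\subset B_{Z^*}$ weak$^*$ homeomorphic to the Cantor set, a dyadic tree $\mathcal H$ of non-empty clopen sets forming a base of $\Delta$, and vectors $z_A\in2B_Z$ $(A\in\mathcal H)$ such that
$$
\sum_{A\in\mathcal H}\ \max_{z^*\in\Delta}|z^*(z_A)-\1_A(z^*)|<\infty .
$$
By Zorn's lemma there is a minimal weak$^*$ compact set $K\subset B_{X^*}$ whose image under restriction to $Z$ is $\Delta$. For $A\in\mathcal H$ put $K_A=\{b\in K\,:\,b|_Z\in A\}$; this set is non-empty and clopen in $K$. By minimality, every non-empty relatively open subset of $K$ contains some $K_A$.

We choose sets $A_w\in\mathcal H$ recursively, starting with $A_\emptyset=\Delta$. Given $A_w$, let $u$ be a point of G\^ateaux differentiability of $h(K_{A_w},\cdot)$, and let $\sigma_w\in K_{A_w}$ be the derivative there. Choose successively pairwise disjoint sets $A_{w1},A_{w2},\ldots\in\mathcal H$ such that
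$$
\sigma_w\notin K_{A_{wm}}\subset S(K_{A_w},u,1/m),\qquad
\max_{z^*\in\Delta}|z^*(z_{A_{wm}})-\1_{A_{wm}}(z^*)|\le\frac1{10m}.
$$
This is possible: after removing the earlier sets $K_{A_{wi}}$ from the slice, we are left with an open neighbourhood of $\sigma_w$ in $K$. It contains some $K_A$, and we pass to a sufficiently deep descendant of $A$ which misses $\sigma_w|_Z$.

Put $d_w=z_{A_w}$. By construction, $\sigma_v\in K_{A_w}$ if and only if $v\sqsupseteq w$. This gives (a), and (b) follows from \eqref{eq:smulyan}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parameter}]
Give $X\times Y$ the sum norm and assume, after scaling, that $g$ is $\frac1{100}$-Lipschitz. Let $R\supset\bigcap_NR_N$ with $R_N$ open and dense. Fix a sequence $(q_m,s_m,\rho_m)$ in $B_Y\times[0,1]\times(0,\frac12]$ all of whose tails are dense in this set. Starting from $a_\emptyset=0$, $\varphi_\emptyset=0$ and $\tau_\emptyset=1$, define
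$$
a_{wm}=a_w+s_m\tau_wd_{wm},\qquad\varphi_{wm}=\varphi_w+\tau_wq_m,\qquad\tau_{wm}=\rho_m\tau_w .
$$
Then $\tau_w\le2^{-|w|}$ and
\begin{equation}\label{eq:budget}
\|a_v-a_w\|+\|\varphi_v-\varphi_w\|\le6\tau_w\qquad(v\sqsupseteq w).
\end{equation}
Consider the convex Lipschitz functions on $X$ given by
$$
\Gamma_w(x)=\sigma_w(x)+g(x-a_w,\varphi_w),\qquad\Gamma=\sup_{w\in\W}\Gamma_w .
$$
We say that $w$ \emph{dominates} at $x$ if $\sup\{\Gamma_v(x)\,:\,v\not\sqsupseteq w\}<\Gamma(x)$. If two words dominate at the same point, then one extends the other. Let $\Omega_N$ be the open set of those $x$ for which some word $w$ with $|w|\ge N$ dominates at $x$ and satisfies
$$
\dist\bigl((x-a_w,\varphi_w),(X\times Y)\setminus R_N\bigr)>6\tau_w .
$$

We claim that $\Omega_N$ is dense. Two estimates will be used. First,
\begin{equation}\label{eq:child}
|\Gamma_{wm}(x)-\Gamma_w(x)|\le|\sigma_{wm}(x)-\sigma_w(x)|+\tau_w(2s_m+\|q_m\|)/100,
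\end{equation}
where the first term on the right tends to $0$ as $m\to\infty$. Second, let $w\ne\emptyset$ and $t>0$. By Lemma~\ref{lem:tree}(a), the increment $\Gamma_v(x+td_w)-\Gamma_v(x)$ is within $t/8$ of $t$ if $v\sqsupseteq w$, and within $t/8$ of $0$ otherwise. Hence
\begin{equation}\label{eq:raise}
\Gamma_w(x)>\Gamma(x)-t/2\ \Longrightarrow\ \Gamma_w(x+td_w)>\sup_{v\not\sqsupseteq w}\Gamma_v(x+td_w).
\end{equation}

Fix $x_0\in X$ and $r>0$. Applying \eqref{eq:child} repeatedly with $m$ large and $s_m,\|q_m\|$ small, we find a word $w_0$ with $|w_0|\ge N$ and $\Gamma_{w_0}(x_0)>\Gamma(x_0)-r/4$. Fix $\rho\in(0,\frac12]$ with $\rho\tau_{w_0}<r$, and let $m\to\infty$ along a subsequence on which $(q_m,s_m,\rho_m)\to(0,0,\rho)$. Write $w=w_0m$ and $x_1=x_0+rd_w$. For large $m$ we have $\tau_w<r$ and $\Gamma_w(x_0)>\Gamma(x_0)-r/2$, so \eqref{eq:raise} applies with $t=r$. For $v\sqsupseteq w$, Lemma~\ref{lem:tree} and \eqref{eq:budget} give
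$$
\Gamma_v(x_1)-\Gamma_w(x_1)\le|\sigma_v(x_0)-\sigma_w(x_0)|+\frac{r}{5m}+\frac{6\tau_w}{100}=o(1)+\frac{6\tau_w}{100},
$$
uniformly in $v$. Since $\tau_w\to\rho\tau_{w_0}>0$, we can fix $m$, and with it $w$ and $x_1$, so that $\Gamma(x_1)\le\Gamma_w(x_1)+\tau_w/10$.

Since $R_N$ is dense, there are $x_2\in X$ and $q\in B_Y$ with
$$
\|x_2-x_1\|<r,\quad\Gamma(x_2)<\Gamma_w(x_2)+\tau_w/5,\quad(x_2-a_w,\varphi_w+\tau_wq)\in R_N .
$$
Let $k\to\infty$ along a subsequence on which $(q_k,s_k,\rho_k)\to(q,1,0)$. Write $v=wk$ and $x_3=x_2+s_k\tau_wd_v$. For large $k$, \eqref{eq:child} gives $\Gamma_v(x_2)>\Gamma(x_2)-s_k\tau_w/2$, so $v$ dominates at $x_3$ by \eqref{eq:raise}. Moreover,
$$
(x_3-a_v,\varphi_v)=(x_2-a_w,\varphi_w+\tau_wq_k)
$$
converges to a point of the open set $R_N$, while $\tau_v\to0$. So $x_3\in\Omega_N$ for large $k$. As $\|x_3-x_0\|<5r$, the claim is proved.

Since $X$ is weak Asplund, $\Gamma$ is G\^ateaux differentiable at some $x\in\bigcap_N\Omega_N$. Let $w_N$ witness that $x\in\Omega_N$. These words form a chain, so by \eqref{eq:budget} the pairs $(a_{w_N},\varphi_{w_N})$ converge to some $(a,\varphi)$, and $(x-a,\varphi)\in R_N$ for all $N$. Choose $v_N\sqsupseteq w_N$ with $\Gamma_{v_N}(x)\to\Gamma(x)$, and let $\sigma$ be a weak$^*$ cluster point of $(\sigma_{v_N})$. The convex function $x'\mapsto\sigma(x')+g(x'-a,\varphi)$ lies below $\Gamma$ and agrees with it at $x$. It is therefore G\^ateaux differentiable at $x$, and $(x-a,\varphi)$ is the required point.
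\end{proof}

\section{Single-valuedness of minimal mappings}\label{sec:minimal}

We can now combine the results of the last two sections.

\begin{theorem}\label{th:minimal}
Let $X$ be weak Asplund, let $M$ be a complete metric space, and let $\Psi$ be a hyperplane minimal mapping from $M$ to the subsets of $B_{X^*}$. Then $\Psi(\xi)$ is a singleton for a dense set of points $\xi\in M$.
\end{theorem}

\begin{proof}
Fix a non-empty open set $M_0\subset M$. For a non-empty open set $U$, every slice of the weak$^*$ closure of $\Psi(U)$ contains $\Psi(U')$ for some non-empty open $U'$, which we may take to have small diameter and closure inside $U$. If $X$ is Asplund, we apply this repeatedly to slices whose diameters tend to $0$, and obtain a point of $M_0$ at which $\Psi$ is a singleton. So assume that $X$ is not Asplund.

We construct a tree. Each node $s$ carries a non-empty open set $M_s\subset M$ and a word $w(s)$ whose length $|s|$ is the level of $s$. The root carries $M_0$ and the empty word. Given $s$, let $K_s$ be the weak$^*$ closure of $\Psi(M_s)$, and let $\C_{s,m}$ and $T_s$ be given by Proposition~\ref{prop:slices} for $K_s$. For each $m\in\N$ and each $V\in\C_{s,m}$ the node $s$ gets one successor $s'$, said to be of \emph{type} $m$, with
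$$
w(s')=w(s)m,\qquad\overline{M_{s'}}\subset M_s,\qquad\mathrm{diam}\,M_{s'}<2^{-|s'|},\qquad\Psi(M_{s'})\subset V .
$$
Along an infinite branch $\pi$ the sets $M_s$ shrink to a point $\xi_\pi\in M_0$. Put $D_\pi=\Psi(\xi_\pi)$ and $E_s=\bigcup_{\pi\ni s}D_\pi\subset\Psi(M_s)$. We have to show that some $D_\pi$ is a singleton.

On $X\times\ell_1(\W)$ consider the convex Lipschitz functions
$$
g_\pi(y,\varphi)=\sum_{s\in\pi}\varphi(w(s))+h(D_\pi,y),\qquad g=\sup_\pi g_\pi .
$$
A node $s$ \emph{dominates} at $(y,\varphi)$ if $\sup_{\pi\not\ni s}g_\pi(y,\varphi)<g(y,\varphi)$. Let $R_N$ be the open set of those $(y,\varphi)$ for which there is a dominating node $s$ with $|s|\ge N$ and $\sup_{b,b'\in E_s}|b(y)-b'(y)|<1/N$.

Let us show that $R_N$ is dense. Fix $r>0$ and $(y_0,\varphi_0)$ with $\varphi_0$ finitely supported. Take $L\ge N$ such that $\varphi_0$ vanishes on all words of length greater than $L$. Choose $\pi_0$ with $g_{\pi_0}(y_0,\varphi_0)>g(y_0,\varphi_0)-r$, and let $w=(m_1,\dots,m_L)$ be the word of its node of level $L$. Let $\Pi$ be the set of branches whose node of level $L$ has the word $w$, and put $\varphi_1=\varphi_0+4r\1_{\{w\}}$. On the ball $W_0=\{y\,:\,\|y-y_0\|<r\}$ we have
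$$
\sup_{\pi\notin\Pi}g_\pi(y,\varphi_1)\le g(y_0,\varphi_0)+r<g_{\pi_0}(y,\varphi_1).
$$
Also, there is a constant $\kappa$ such that $g_\pi(y,\varphi_1)=\kappa+h(D_\pi,y)$ for all $\pi\in\Pi$.

Let $s_0$ be the root. For $i=1,\dots,L$ in turn, consider the sets $\bigcup\{D_\pi\,:\,s'\in\pi\in\Pi\}$, where $s'$ runs over the successors of $s_{i-1}$ of type $m_i$. They are non-empty, since every node has successors of every type, and they form a separated family. By Lemma~\ref{lem:winner}, the set corresponding to some successor $s_i$ wins throughout a non-empty open set $W_i\subset W_{i-1}$. It follows that $s=s_L$ dominates at $(y,\varphi_1)$ for every $y\in W_L$.

By Baire's theorem and Lemma~\ref{lem:winner}, there is $y\in W_L\cap T_s$ such that, for each $m$, one of the sets $E_{s'}$, with $s'$ a successor of $s$ of type $m$, wins among them at $y$. Choose $0<\eta<\min\{r,1/N\}$ so small that
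\begin{equation}\label{eq:gap}
\sup_{\pi\not\ni s}g_\pi(y,\varphi_1)<\kappa+h(E_s,y)-\eta\le\kappa+h(K_s,y)-\eta .
\end{equation}
Let $m$ and $V\in\C_{s,m}$ correspond to $y$ and $\eta$ as in Proposition~\ref{prop:slices}. Let $s'$ be the winning successor of type $m$, and let $V'\in\C_{s,m}$ be its slice. Then $h(V',y)\ge h(E_{s'},y)\ge\inf_{b\in V}b(y)$, so
$$
E_{s'}\subset V'\subset S(K_s,y,\eta).
$$
Put $\varphi_2=\varphi_1+r\1_{\{wm\}}$. The supremum of $g_\pi(y,\varphi_2)$ over the branches through $s'$ is
$$
\kappa+r+h(E_{s'},y)>\kappa+r+h(K_s,y)-\eta .
$$
Each of the three remaining groups of branches has a strictly smaller supremum. For the branches through the other successors of $s$ of type $m$, this holds because $s'$ is the winner. The branches through successors of $s$ of other types give at most $\kappa+h(K_s,y)$, and $\eta<r$. For the branches that miss $s$ it follows from \eqref{eq:gap}. Hence $s'$ dominates at $(y,\varphi_2)$, and $(y,\varphi_2)\in R_N$. This point is within $6r$ of $(y_0,\varphi_0)$, so $R_N$ is dense.

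By Proposition~\ref{prop:parameter} there is $(y,\varphi)\in\bigcap_NR_N$ such that $g(\cdot,\varphi)$ is G\^ateaux differentiable at $y$. Let $t_N$ be a node witnessing that $(y,\varphi)\in R_N$. Any two dominating nodes are comparable, so all the $t_N$ lie on one branch $\pi$. Choose branches $\pi_N\ni t_N$ with $g_{\pi_N}(y,\varphi)\to g(y,\varphi)$, and let $a\in D_\pi$. Since $\varphi$ is summable and $|h(D_{\pi_N},y)-a(y)|<1/N$, we get
$$
\sum_{s\in\pi}\varphi(w(s))+a(y)=g(y,\varphi).
$$
With $y$ replaced by any other point, the left-hand side is at most the right-hand side. So every $a\in D_\pi$ is a subgradient of $g(\cdot,\varphi)$ at $y$, and $D_\pi$ is a singleton.
\end{proof}

Recall that an \emph{usco} is an upper semicontinuous mapping with non-empty compact values, and that every usco contains a minimal one. A compact space is \emph{weakly Stegall} if every minimal usco into it, defined on a non-empty complete metric space, is single-valued at some point. Minimal weak$^*$ uscos into $B_{X^*}$ are hyperplane minimal \cite[Section 3.1]{Fabian}, so we obtain the following.

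\begin{corollary}\label{cor:stegall}
If $X$ is weak Asplund, then $(B_{X^*},w^*)$ is weakly Stegall.
\end{corollary}

\section{Two estimates for Lipschitz functions}\label{sec:prelim}

In this section $X$ is an arbitrary Banach space and $f:X\longrightarrow\R$ is $1$-Lipschitz. We write $f'(x,e)$ for the two-sided derivative of $f$ at $x$ in the direction $e$. For a finite-dimensional subspace $E\subset X$, let $\mathcal D_E$ be the set of those $x$ at which the restriction of $f$ to $x+E$ is differentiable. By Rademacher's theorem, $\mathcal D_E$ has full measure in every coset of $E$.

Both lemmas below are variants of the mean value lemma of Preiss \cite[Lemma 3.4]{Preiss}. We prove them in the form we need.

\begin{lemma}\label{lem:real}
There is an absolute constant $C_1$ with the following property. Let $g:\R\longrightarrow\R$ be $5$-Lipschitz and vanish outside $[-\ell,\ell]$, and let $|g(0)|\ge\beta\ell>0$. Then the points $\tau$ such that $|\tau|\le(1-\beta/40)\ell$, $g'(\tau)\ge\beta/8$ and
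$$
|g(\tau+t)-g(\tau)|\le C_1\sqrt{g'(\tau)}\,|t|\qquad(t\in\R)
$$
form a set of positive measure.
\end{lemma}

\begin{proof}
Put $I=\int(g')^+=\frac12\int|g'|\ge\beta\ell$. The set where $g'<\beta/8$ contributes at most $\beta\ell/4\le I/4$ to $\int(g')^+$, and so does the set where $|\tau|>(1-\beta/40)\ell$. Let $\mathcal M$ be the uncentred Hardy--Littlewood maximal function of $|g'|$. There is an absolute constant $C_0$ with $\int\mathcal M^2\le C_0\int|g'|^2\le10C_0I$. So, for $C_1^2=40C_0$, the set where $\mathcal M^2>C_1^2(g')^+$ also contributes at most $I/4$. The complement of these three sets in $[-\ell,\ell]$ has positive measure, and almost all its points have the required properties.
\end{proof}

Put $C=4C_1+4$. The second lemma turns a deviation from linearity at $x$ into a larger directional derivative nearby, while controlling the increments along lines.

\begin{lemma}\label{lem:competitor}
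Suppose that $\|e\|\le1$ and that $c=f'(x,e)$ exists. Let $d\in X$ and $\lambda\in\R$ satisfy $\|d\|,|\lambda|\le\kappa\le1$, and let
$$
0<\beta<\limsup_{\ell\to0^+}\frac{|f(x+\ell d)-f(x)-\lambda\ell|}{\ell}.
$$
Then there is $r>0$ such that, for every finite-dimensional $E\ni e,d$, there are points $x'\in\mathcal D_E$ arbitrarily close to $x$ with
\begin{enumerate}
\item[(a)] $f'(x',e+\eps d)\ge c+\eps\lambda+\beta/10$ for some $\eps\in\{-1,1\}$;
\item[(b)] $|f(x'+te)-f(x')-ct|\le C\bigl(\sqrt\kappa+\sqrt{(f'(x',e)-c)^+}\bigr)|t|$ for $|t|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\beta<2\kappa\le2$. Choose $r>0$ such that
\begin{equation}\label{eq:r}
|f(x+se)-f(x)-cs|\le\kappa\beta|s|/42\qquad(|s|\le2r).
\end{equation}
Let $\ell\to0$ along a sequence realizing the upper limit, and put $\psi(t)=(\ell-|t|)^+$. By Fubini's theorem there is $z\in E$ with $\|z\|\le\ell^2$ such that
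$$
\gamma(t):=x+z+te+\psi(t)d\in\mathcal D_E\quad\text{for almost all }t .
$$
Put $g_0(t)=f(\gamma(t))-f(x)-ct-\lambda\psi(t)$, and let $A$ be the affine function which agrees with $g_0$ at $\pm\ell$. Since $g_0(\pm\ell)=o(\ell)$, for small $\ell$ we have
$$
\ell\le r,\qquad|A'|\le\beta/40\le\kappa,\qquad\ell^2+\max_{[-\ell,\ell]}|A|\le\kappa\beta\ell/40 .
$$
Define $g=g_0-A$ on $[-\ell,\ell]$ and $g=0$ elsewhere. This function is $5$-Lipschitz, and $|g(0)|\ge\beta\ell$ for small $\ell$. Take $\tau\ne0$ as in Lemma~\ref{lem:real} with $x':=\gamma(\tau)\in\mathcal D_E$. Then $\|x'-x\|\le2\ell+\ell^2$. With $\eps=\psi'(\tau)$,
$$
f'(x',e+\eps d)=c+\eps\lambda+g'(\tau)+A'.
$$
This gives (a), and also $g'(\tau)\le f'(x',e)-c+3\kappa$.

Let $|t|\le r$. As $\|x'+te-\gamma(\tau+t)\|\le\kappa|t|$, we have
$$
|f(x'+te)-f(x')-ct|\le|g_0(\tau+t)-g_0(\tau)|+2\kappa|t| .
$$
If $|\tau+t|\le\ell$, the increments of $g_0$ and $g$ between $\tau$ and $\tau+t$ differ by at most $\kappa|t|$. Otherwise $|t|\ge\beta\ell/40$, so $|\tau+t|\le\min\{2r,42|t|/\beta\}$. By \eqref{eq:r}, the increments then differ by at most $|g_0(\tau+t)|+|A(\tau)|\le2\kappa|t|$. In both cases
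$$
|f(x'+te)-f(x')-ct|\le\bigl(C_1\sqrt{g'(\tau)}+4\kappa\bigr)|t|,
$$
and (b) follows from the bound on $g'(\tau)$.
\end{proof}

\section{Differentiability theorem for weak Asplund spaces}\label{sec:main}

Everything is now in place for the main result.

\begin{theorem}\label{th:main}
Let $X$ be a weak Asplund space, let $G\subset X$ be open, and let $f:G\longrightarrow\R$ be locally Lipschitz. Then the set $D$ of points of G\^ateaux differentiability of $f$ is dense in $G$. Moreover, whenever the segment $[z,z+v]$ lies in $G$,
\begin{equation}\label{eq:mv}
\sup_{x\in D}f'(x)(v)\ge f(z+v)-f(z).
\end{equation}
\end{theorem}

In particular, if $G$ is convex, then the Lipschitz constant of $f$ equals $\sup_{x\in D}\|f'(x)\|$.

\begin{proof}
It is enough to prove \eqref{eq:mv}, since density follows by applying it to open subsets of $G$. We may replace $G$ by a convex neighbourhood of the segment on which $f$ is Lipschitz. After scaling and extension, we may assume that $f$ is defined and $1$-Lipschitz on $X$. Write $v=t_0e_0$ with $t_0>0$ and $\|e_0\|\le\frac12$, and fix $\nu_0\in(0,\frac14]$.

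If a set $M\subset X$ meets every $\mathcal D_E$, put
$$
H_M(e)=\inf_{E\ni e}\ \sup_{x\in M\cap\mathcal D_E}f'(x,e)\qquad(e\in X),
$$
where $E$ runs over the finite-dimensional subspaces. The inner supremum is sublinear in $e\in E$ and decreases as $E$ grows. So $H_M$ is sublinear, $|H_M(e)|\le\|e\|$, and $H_M$ is $1$-Lipschitz. Put $M_0=G$ and $H_0=H_{M_0}$. Integrating along segments which are parallel and close to $[z,z+v]$ and lie almost everywhere in $\mathcal D_E$, we get
\begin{equation}\label{eq:start}
H_0(v)\ge f(z+v)-f(z).
\end{equation}

\smallskip\noindent\emph{Step 1. The construction.}
A \emph{path} is a sequence $(e_n,\nu_n)_{n\ge1}$ in $X\times\R$ such that, for all $n\ge0$,
\begin{equation}\label{eq:move}
\rho_n:=\nu_n-\|e_{n+1}-e_n\|>0,\qquad0<\nu_{n+1}\le\frac{\rho_n}{100+n}.
\end{equation}
Then $\|e_m-e_j\|<\nu_j$ for $m>j$; in particular, $\|e_m\|\le1$. Put $\sigma_n=(4C+10)\sqrt{\nu_n}$.

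To each path we attach, for $n\ge1$, a finite-dimensional subspace $E_n\ni e_n$, a point $x_n\in M_{n-1}\cap\mathcal D_{E_n}$, the number $c_n=f'(x_n,e_n)$, and numbers $r_n,\delta_n\in(0,2^{-n}]$. They define
\begin{gather*}
Q_n(x)=\sup_{0<|t|\le r_n}\frac{|f(x+te_n)-f(x)-c_nt|}{|t|},\\
M_n=\{x\,:\,\|x-x_n\|<\delta_n,\ Q_n(x)<\sigma_n\},\qquad H_n=H_{M_n}.
\end{gather*}
All choices are made by a fixed rule, so that the objects with index $n$ depend only on the first $n$ terms of the path. They will satisfy:
\begin{enumerate}
\item[(i)] $|c_n-H_{n-1}(e_n)|<\nu_n$, and $f'(x,e_n)<c_n+2\nu_n$ for all $x\in M_{n-1}\cap\mathcal D_{E_n}$;
\item[(ii)] $|c_n-c_j|\le3\nu_j$ for $1\le j\le n$;
\item[(iii)] $x_n\in M_n$ and $\overline{M_n}\subset M_{n-1}$;
\item[(iv)] $M_n$ meets every $\mathcal D_E$, and $c_n\le H_n(e_n)\le c_n+\nu_n$.
\end{enumerate}

Suppose that this has been done for the indices smaller than $n$. Choose $E_n$ for which the supremum in the definition of $H_{n-1}(e_n)$ is less than $H_{n-1}(e_n)+\nu_n$. Then choose $x_n\in M_{n-1}\cap\mathcal D_{E_n}$ with $c_n>H_{n-1}(e_n)-\nu_n$. This gives (i). For $1\le j<n$, conditions (i) and (iv) yield $|c_{j+1}-c_j|\le2\nu_j+\nu_{j+1}$, and (ii) follows by summation.

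Choose $r_n$ so small that $Q_n(x_n)<\sigma_n$. For (iii) it suffices to make the closed set $\{x\,:\,\|x-x_n\|\le\delta_n,\ Q_n(x)\le\sigma_n\}$ lie in $M_{n-1}$. For $n=1$ this holds for small $\delta_1$, because $G$ is open. Let $n\ge2$ and $Q_n(x)\le\sigma_n$. The quotients defining $Q_{n-1}(x)$ with $|t|\le r_n$ are at most $\sigma_n+4\nu_{n-1}\le\sigma_{n-1}/2$. Those with $|t|\ge r_n$ differ from the corresponding quotients for $x_n$ by at most $2\|x-x_n\|/r_n$. As $x_n\in M_{n-1}$, any sufficiently small $\delta_n$ will do.

To get (iv), we use the following claim, which relies only on (i) and (iii).

\smallskip\noindent\emph{Claim. Let $x\in M_n$, $\|e\|\le1$ and $c=f'(x,e)$. Suppose that $\|e-e_j\|\le\nu_j$ and $|c-c_j|\le3\nu_j$ for $1\le j\le n$. Let $d,\lambda,\beta$ be as in Lemma~\ref{lem:competitor} with $\kappa\le\nu_n$. Then for every finite-dimensional $E\ni e,d$ there is $x'\in M_n\cap\mathcal D_E$ satisfying conclusion {\rm(a)} of that lemma.}

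\smallskip
Indeed, enlarge $E$ so that it contains $E_1,\dots,E_n$, and take $r$ and $x'$ from Lemma~\ref{lem:competitor}, with $x'$ so close to $x$ that $x'\in M_0$ and, for $1\le j\le n$,
$$
\|x'-x_j\|<\delta_j,\qquad Q_j(x)+2\|x'-x\|/r<\sigma_j .
$$
Suppose that $x'\in M_{j-1}$ for some $j\le n$. By (i), $f'(x',e)-c<6\nu_j$. So conclusion (b) of the lemma gives, for $|t|\le r$,
$$
|f(x'+te_j)-f(x')-c_jt|\le\bigl(4C\sqrt{\nu_j}+4\nu_j\bigr)|t|\le(4C+4)\sqrt{\nu_j}\,|t| .
$$
For $r\le|t|\le r_j$ the quotients defining $Q_j(x')$ are at most $Q_j(x)+2\|x'-x\|/r$. Hence $Q_j(x')<\sigma_j$, that is, $x'\in M_j$. By induction $x'\in M_n$, which proves the claim.

Apply the claim to $x=x_n$, $e=e_n$, $d=0$, $\lambda=\kappa$ and $\beta=\kappa/2$, with $\kappa$ arbitrarily small. We find that every $M_n\cap\mathcal D_E$ with $E\ni e_n$ contains a point $x'$ with $f'(x',e_n)\ge c_n-\kappa$. So $M_n$ meets every $\mathcal D_E$, and $H_n(e_n)\ge c_n$. Finally, $H_n(e_n)\le H_{n-1}(e_n)<c_n+\nu_n$. This proves (iv) and completes the construction.

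\smallskip\noindent\emph{Step 2. A hyperplane minimal mapping.}
Along a path $\pi$, the sequences $x_n$, $e_n$ and $c_n$ converge to some $x$, $e$ and $c$. For every $n\ge1$ we have $x\in M_n$, $\|e-e_n\|\le\nu_n$ and $|c-c_n|\le3\nu_n$. Thus $|f(x+te)-f(x)-ct|\le(\sigma_n+4\nu_n)|t|$ for $|t|\le r_n$, and so $f'(x,e)=c$. The functions $H_n$ decrease, so (i) and (iv) give
\begin{equation}\label{eq:sandwich}
c\le H_n(e)\le c+5\nu_{n+1}.
\end{equation}
Put
$$
\Psi(\pi)=\{a\in X^*\,:\,a\le H_n\text{ for all }n,\ \ a(e)=c\}\subset B_{X^*}.
$$
This set is non-empty, by the Hahn--Banach theorem applied to the sublinear function $\lim_nH_n$. Every $a\in\Psi(\pi)$ satisfies
\begin{equation}\label{eq:depth}
a(e_{n+1})\ge c-\nu_{n+1}\ge H_n(e_{n+1})-5\nu_{n+1}\qquad(n\ge0).
\end{equation}

The set of all paths is a complete metric space when the distance between two different paths is $2^{-n}$, where $n$ is the first index at which they differ. We show that $\Psi$ is hyperplane minimal on this space. Let $U$ be open, $\pi\in U$, $a\in\Psi(\pi)$ and $a(y)>\theta$; we may assume that $\|y\|\le1$. Take $n$ so large that $a(y)-20/(100+n)>\theta$ and that $U$ contains all paths with the same first $n$ terms as $\pi$. Put $e'=e_{n+1}+\frac12\rho_ny$. If $\nu'\in(0,\nu_{n+1}]$ is small enough, the pair $(e',\nu')$ is allowed by \eqref{eq:move} as the term of index $n+1$. Let $U'\subset U$ be the non-empty open set of paths which begin with the first $n$ terms of $\pi$ followed by $(e',\nu')$. These paths have the same function $H_n$ as $\pi$. So, for $a'\in\Psi(U')$, \eqref{eq:depth} gives
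\begin{gather*}
a'(e')\ge H_n(e')-5\nu'\ge a(e')-5\nu_{n+1},\\
a'(e_{n+1})\le H_n(e_{n+1})\le a(e_{n+1})+5\nu_{n+1}.
\end{gather*}
Subtracting, we obtain $a'(y)\ge a(y)-20\nu_{n+1}/\rho_n>\theta$, as required.

\smallskip\noindent\emph{Step 3. The point of differentiability.}
By Theorem~\ref{th:minimal} there is a path $\pi$ for which $\Psi(\pi)$ consists of a single functional $a$. Let $x\in G$, $e$ and $c$ be the limits along $\pi$. We show that $a$ is the G\^ateaux derivative of $f$ at $x$.

Fix $y\in B_X$ and $\eps\in\{-1,1\}$. By the Hahn--Banach theorem there are linear functionals $b_n\le H_n$ with $b_n(e+\eps\nu_ny)=H_n(e+\eps\nu_ny)$. By \eqref{eq:sandwich}, $c-2\nu_n\le b_n(e)\le c+5\nu_{n+1}$. Hence every weak$^*$ cluster point of $(b_n)$ lies in $\Psi(\pi)$, and so $b_n(y)\to a(y)$. Since $\nu_{n+1}/\nu_n\to0$, it follows that
\begin{equation}\label{eq:trap}
H_n(e+\eps\nu_ny)\le c+\eps\nu_na(y)+o(\nu_n)\qquad(\eps=\pm1).
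\end{equation}
Suppose that for some $\beta_0>0$
$$
\limsup_{s\to0^+}\frac{|f(x+sy)-f(x)-sa(y)|}{s}>\beta_0 .
$$
Apply the claim to $x$ and $e$, with $d=\nu_ny$, $\lambda=\nu_na(y)$, $\kappa=\nu_n$ and $\beta=\beta_0\nu_n$. Taking $E$ so large that it almost realizes both infima $H_n(e\pm d)$, we conclude that for every $n\ge1$ there is a sign $\eps$ with
$$
H_n(e+\eps\nu_ny)\ge c+\eps\nu_na(y)+\beta_0\nu_n/10 .
$$
This contradicts \eqref{eq:trap}. Hence $x\in D$ and $f'(x)=a$.

Finally, \eqref{eq:depth} with $n=0$ gives
$$
a(e_0)\ge a(e_1)-\nu_0\ge H_0(e_1)-5\nu_1-\nu_0\ge H_0(e_0)-3\nu_0 .
$$
By \eqref{eq:start}, $f'(x)(v)\ge f(z+v)-f(z)-3t_0\nu_0$. As $\nu_0$ was arbitrarily small, \eqref{eq:mv} follows.
\end{proof}

\end{document}
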